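# Real noncommutative Jordan division algebras of dimension 8: a short proof of the classification theorem

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction. 1. Generalities and prerequisites. 2. Classification in dimension 8. Summary. References.

## Introduction

In this paper an *algebra* is a nonzero finite-dimensional real vector space with a bilinear product. It is a *division algebra* when left and right multiplication by each nonzero element are bijective, that is, when it has no zero divisors. It is *flexible* when $(xy)x=x(yx)$ for all $x,y$, and *noncommutative Jordan* when in addition $(x^2y)x=x^2(yx)$. No unit is assumed.

A division algebra has dimension 1, 2, 4 or 8 [BM 58], [Ke 58]. Osborn [Os 62] described the quadratic ones by a bilinear form and an anticommutative product. Benkart, Britten and Osborn [BBO 82] showed that the study of the flexible ones rests on the noncommutative Jordan case. In dimension 8, that case was settled by Cuenca Mira, De Los Santos Villodres, Kaidi and Rochdi [CDKR 99]. Their result is the main theorem of Rochdi's thesis ([Roc 94], Théorème 4.17), and Darpö [Da 07] later derived normal forms from it.

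To state it, write the octonions as $\mathbb O=\mathbb R\oplus W$, with $xy=-\langle x,y\rangle+x\wedge y$ for $x,y\in W$. View $G_2=\operatorname{Aut}(\mathbb O)$ as a group of isometries of $W$. For $\varphi\in GL(W)$ with adjoint $\varphi^*$, the *vector isotope* $\mathbb O(\varphi)$ is obtained by replacing $x\wedge y$ with $\varphi^*(\varphi x\wedge\varphi y)$.

**Theorem** [Roc 94], [CDKR 99]. *Up to isomorphism, the noncommutative Jordan division algebras of dimension 8 are exactly the vector isotopes of $\mathbb O$. Each is isomorphic to some $\mathbb O(s)$ with $s$ symmetric and positive definite. For two such operators, $\mathbb O(s')\simeq\mathbb O(s)$ if and only if $s'=f^{-1}sf$ for some $f\in G_2$.*

The proof in the thesis first finds a subalgebra of dimension 4. It then builds a multiplication table with sixteen parameters and reduces it, case by case, to a generalized Cayley–Dickson algebra.

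The theorem can also be reached through alternating trilinear forms, where it comes down to two known facts. First, the nonsingular 3-forms on $\mathbb R^7$ make up one $GL_7(\mathbb R)$-orbit; this is contained in the classification of real trivectors [We 81]. Second, the stabilizer of the octonion form is $G_2$ [Br 87]. The difficulty lies in the first fact, and the shortest direct treatments we know are the following.

- Salamon and Walpuski ([SW 10], Theorem 3.2 and Lemma 3.4) extract an inner product from the 7-form $\iota_x\omega\wedge\iota_y\omega\wedge\omega$ and show that the stabilizer of $\omega$ preserves it. They estimate dimensions of Lie groups to obtain a cross product, and then prove that cross products are unique.
- Donaldson ([Do 18], §2.1) outlines a route through dimension 6. He constructs a complex structure on a hyperplane and normalizes the restricted form. He returns to dimension 7 using a taming 2-form, its decomposition into types, and the same inner product.

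We prove the first fact by elimination. We choose a 4-dimensional subspace on which the form vanishes, diagonalize one symmetric $3\times3$ matrix, solve three equations $a_j+a_k=-h_i$, and determine one sign. The argument has no cases. It needs no invariant inner product, Lie group, complex structure, classification in dimension 6, or Hurwitz-type uniqueness theorem. The second fact follows by taking the adjugate of one matrix identity.

The contribution is this proof; the statements are known, and several ingredients are borrowed. Section 1 reproves results of Frobenius and Osborn (see [Os 62], and [Sc 66], Lemma 5.3, for the unit). The passage from a nonsingular 3-form to a division algebra appears in [DS 11]. Our 4-dimensional subspace is a coassociative subspace in the sense of [HL 82], and the splitting we reach is familiar in $G_2$ geometry [Do 17]. Definite $3\times3$ matrices also describe the quadratic division algebras of dimension 4 [Os 62], [Di 99]. The adjugate in Lemma 2.3 encodes the classical quadratic invariant of a 3-form. The use of polar decomposition comes from [Roc 94].

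Section 1 translates the algebras into 3-forms. Section 2 treats vector isotopy, then isomorphisms, and ends with the classification theorem.

## 1. Generalities and prerequisites

### 1.1. Nonassociative algebras

**Notes 1.1.** Apart from elementary algebra, including the spectral theorem and polar decomposition, we use two textbook facts ([Sc 66], Chapters V and III).

1. In a real noncommutative Jordan algebra, the subalgebra $[x]$ generated by one element $x$ is associative, and hence commutative.
2. $\mathbb O$ is an alternative, hence noncommutative Jordan, division algebra. Its Euclidean norm is multiplicative, and $v^2=-|v|^2$ for $v\in W$.

**Lemma 1.2.** *A noncommutative Jordan division algebra $A$ has a unit, and $\mathbb R1+\mathbb Rx$ is a subalgebra isomorphic to $\mathbb C$ for every $x\notin\mathbb R1$.*

**Proof.** For $x\ne0$, the algebra $[x]$ is finite-dimensional, commutative and associative, and has no zero divisors. So it is a field, isomorphic to $\mathbb R$ or $\mathbb C$. It suffices to show that all these fields have the same unit.

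Suppose that $e\neq f$ are nonzero idempotents. The nonzero element
$$z=(e-f)^2=2(e+f)-(e+f)^2$$
lies in both $[e-f]$ and $[e+f]$. The units $g,g'$ of these fields satisfy $gz=z=g'z$, so $g=g'$. Thus $g(e\pm f)=e\pm f$, which gives $ge=ee$ and $gf=ff$. Cancelling, we get $e=g=f$, a contradiction. $\square$

From now on we identify $\mathbb R1$ with $\mathbb R$.

### 1.2. Quadratic algebras

**Definitions 1.3.** A *3-form* on a real vector space $V$ is an alternating trilinear map $\omega:V^3\to\mathbb R$. It is *nonsingular* if the linear form $\omega(u,v,\cdot)$ is nonzero whenever $u,v$ are linearly independent.

When $V$ is Euclidean, define $u\wedge v\in V$ by $\langle u\wedge v,w\rangle=\omega(u,v,w)$. We denote by $A(V,\omega)$ the space $\mathbb R\oplus V$ with the product
$$(\alpha+u)(\beta+v)=\big(\alpha\beta-\langle u,v\rangle\big)+\big(\alpha v+\beta u+u\wedge v\big).\tag{1.1}$$

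**Proposition 1.4.**

1. *Up to isomorphism, the noncommutative Jordan division algebras are exactly the algebras $A(V,\omega)$ with $\omega$ nonsingular.*
2. *The isomorphisms $A(V,\omega)\to A(V',\omega')$ are the maps $\alpha+v\mapsto\alpha+rv$, where $r:V\to V'$ is a bijective linear isometry with $\omega'(ru,rv,rw)=\omega(u,v,w)$.*

**Proof.** 1. Let $A$ be a noncommutative Jordan division algebra, and put $V=\{v\in A: v^2\in\mathbb R_{\le0}\}$. This set is closed under scalar multiples. By Lemma 1.2, $A=\mathbb R+V$, and a nonscalar element lies in $V$ as soon as its square is a scalar.

Let $u,v\in V$ be independent. Then $1,u,v$ are independent, because $V\cap(\mathbb R+\mathbb Ru)=\mathbb Ru$. Write $(u\pm v)^2=\lambda_\pm(u\pm v)+\mu_\pm$ with real coefficients. These two squares add up to the scalar $2u^2+2v^2$, so $\lambda_+=\lambda_-=0$ and $u+v\in V$. Hence $V$ is a subspace and $A=\mathbb R\oplus V$.

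For $u,v\in V$, write $uv=-b(u,v)+u\wedge v$ in this decomposition. Then $u\wedge u=0$, and $b(u,u)>0$ for $u\ne0$. Since $\wedge$ is anticommutative,
$$(uv)u-u(vu)=\big(b(v,u)-b(u,v)\big)u-b(u\wedge v,u)-b(u,u\wedge v).\tag{1.2}$$
By flexibility, $b$ is symmetric and $b(u\wedge v,u)=0$. So $b$ is an inner product, $\omega(u,v,w)=b(u\wedge v,w)$ is a 3-form, and $A=A(V,\omega)$. If $u,v$ are independent and $v'$ is the component of $v$ orthogonal to $u$, then $u\wedge v=uv'\ne0$. Thus $\omega$ is nonsingular.

Conversely, let $\omega$ be nonsingular. The left side of (1.2) is unchanged when scalars are added to $u$ and $v$, so $A(V,\omega)$ is flexible. The Jordan identity follows because $x^2\in\mathbb R+\mathbb Rx$. Suppose that the product (1.1) is zero. As $u\wedge v$ is orthogonal to $u$ and $v$, it vanishes, so $u,v$ are dependent. Both factors then lie in one copy of $\mathbb R$ or $\mathbb C$, and one of them is zero.

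2. An isomorphism fixes $1$. It maps $V$ onto $V'$, since these are the sets of elements with square in $\mathbb R_{\le0}$. The assertion follows by comparing scalar and vector parts in (1.1). $\square$

We identify each isomorphism with its restriction $r$. In particular $\mathbb O=A(W,\omega_0)$ for a nonsingular 3-form $\omega_0$, and $G_2$ is the group of isometries of $W$ that preserve $\omega_0$.

## 2. Classification in dimension 8

### 2.1. Vector isotopy

**Notation 2.1.** For a 3-form $\omega$ on $W$ and $\varphi\in GL(W)$, put $\omega^\varphi(x,y,z)=\omega(\varphi x,\varphi y,\varphi z)$. Then $(\omega^\varphi)^\psi=\omega^{\varphi\psi}$.

**Proposition 2.2.** *We have $\mathbb O(\varphi)=A(W,\omega_0^\varphi)$, and this is a noncommutative Jordan division algebra. The isomorphisms $\mathbb O(\varphi)\to\mathbb O(\psi)$ are the isometries $r$ of $W$ with $\omega_0^{\psi r}=\omega_0^\varphi$.*

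**Proof.** We have $\langle\varphi^*(\varphi x\wedge\varphi y),z\rangle=\omega_0^\varphi(x,y,z)$, and $\omega_0^\varphi$ is nonsingular because $\omega_0$ is. Apply Proposition 1.4. $\square$

### 2.2. Isomorphism problems

**Lemma 2.3.** *If $g\in GL(W)$ and $\omega_0^g=\omega_0$, then $g\in G_2$.*

**Proof.** We must show that $g$ is an isometry. We use orthonormal coordinates on $W$.

For $x\neq0$, the skew operator $T_x:y\mapsto x\wedge y$ kills $x$ and preserves $x^\perp$. On $x^\perp$ it is octonion multiplication by $x$, so it multiplies lengths by $|x|$. Its determinant there is nonnegative by skewness, and so equals $|x|^6$. The adjugate of $T_x$ is therefore $|x|^6$ times the orthogonal projection onto $\mathbb Rx$:
$$\operatorname{adj}T_x=|x|^4\,xx^{\mathsf T}.$$

The hypothesis says that $T_x=g^{\mathsf T}T_{gx}\,g$. Taking adjugates, and using $\operatorname{adj}g=(\det g)g^{-1}$, we obtain
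$$|x|^4\,xx^{\mathsf T}=(\det g)^2\,|gx|^4\,xx^{\mathsf T}.$$
So $g$ multiplies all lengths by a constant $\rho>0$ with $(\det g)^2\rho^4=1$. Since $|\det g|=\rho^7$, we get $\rho=1$. $\square$

**Proposition 2.4.** *Let $s,s'$ be symmetric positive definite operators on $W$. The isomorphisms $\mathbb O(s')\to\mathbb O(s)$ are exactly the $f\in G_2$ with $s'=f^{-1}sf$.*

**Proof.** If $f\in G_2$ and $sf=fs'$, then $\omega_0^{sf}=\omega_0^{fs'}=\omega_0^{s'}$, so $f$ is an isomorphism.

Conversely, let $r$ be an isometry with $\omega_0^{sr}=\omega_0^{s'}$. Then $f=srs'^{-1}$ preserves $\omega_0$, so $f\in G_2$ by Lemma 2.3. The two sides of
$$s\,r=(fs'f^{-1})\,f$$
are polar decompositions of one invertible operator. By uniqueness, $r=f$ and $s=fs'f^{-1}$. $\square$

### 2.3. The classification theorem

In the next two statements, $\omega$ is a nonsingular 3-form on a real vector space $V$ of dimension 7. No inner product or multiplication on $V$ is given. The triple $(i,j,k)$ runs through the cyclic permutations of $(1,2,3)$.

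**Lemma 2.5.** *There are independent vectors $t_0,t_1,t_2,t_3$ such that $\omega$ restricts to zero on their span $U$, and*
$$\omega(t_j,t_k,\cdot)=\omega(t_0,t_i,\cdot)\quad\text{on }V.\tag{2.1}$$

**Proof.** Take independent vectors $e,w_1$, and then $w_2\in\ker\omega(e,w_1,\cdot)$ outside their span. The three forms $\omega(e,w_1,\cdot)$, $\omega(e,w_2,\cdot)$, $\omega(w_1,w_2,\cdot)$ have a common kernel of dimension at least 4. Choose $w_3$ in it, outside the span of $e,w_1,w_2$. Then $\omega$ restricts to zero on
$$U=\mathbb Re\oplus T,\qquad T=\operatorname{span}(w_1,w_2,w_3).$$
Identify $T$ with $\mathbb R^3$, with its usual dot and cross products.

By nonsingularity, the map $x\mapsto\omega(e,x,\cdot)$ is injective on $T$. Its image is therefore the whole 3-dimensional space of linear forms on $V$ that vanish on $U$. For $x,y\in T$, the form $\omega(x,y,\cdot)$ lies in this space, and it is bilinear and alternating in $x,y$. Hence there is a $3\times3$ matrix $M$ with
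$$\omega(x,y,\cdot)=\omega\big(e,M(x\times y),\cdot\big).$$

Given $\ell\in\mathbb R^3$, put $x'=x+(\ell\cdot x)e$ for $x\in T$. Since $(\ell\cdot x)y-(\ell\cdot y)x=(x\times y)\times\ell$, we have
$$\omega(x',y',\cdot)=\omega(e,\;Mn+n\times\ell,\;\cdot),\qquad n=x\times y.\tag{2.2}$$
If $n\ne0$, then $x',y'$ are independent, so $Mn+n\times\ell\neq0$ for every $\ell$. As $n\times\ell$ runs through $n^\perp$, this means that $n\cdot Mn\ne0$. Every vector of $\mathbb R^3$ is a cross product, so the symmetric part $S$ of $M$ is definite.

The matrix $S-M$ is skew, so we can fix $\ell$ with $Mn+n\times\ell=Sn$ for all $n$. Let $v_1,v_2,v_3$ be a positively oriented orthonormal eigenbasis of $S$. Its eigenvalues $m_1,m_2,m_3$ have a common sign $\varepsilon=\pm1$, and (2.2) gives
$$\omega(v_j',v_k',\cdot)=m_i\,\omega(e,v_i',\cdot).$$
The basis $t_0=\varepsilon\sqrt{|m_1m_2m_3|}\;e$, $\;t_i=\sqrt{|m_i|}\;v_i'$ of $U$ satisfies (2.1). $\square$

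**Proposition 2.6.** *There is a basis $t_0,t_1,t_2,t_3,p_1,p_2,p_3$ of $V$ in which, up to permutation of the arguments, the only nonzero values of $\omega$ are*
$$\omega(p_i,t_0,t_i)=\omega(p_i,t_j,t_k)=1,\qquad\omega(p_1,p_2,p_3)=-1.$$
*Consequently, any two nonsingular 3-forms on $V$ differ by an element of $GL(V)$.*

**Proof.** Take $U$ and $t_0,\dots,t_3$ from Lemma 2.5. Identify $U$ with the quaternions so that $t_0=1$ and $t_1,t_2,t_3$ are the standard imaginary units, with $t_jt_k=t_i$. Products and inner products in this proof are those of the quaternions.

The three forms $\omega(t_0,t_i,\cdot)$ are independent and vanish on $U$. Choose vectors $p_1,p_2,p_3$ dual to them; they span a complement of $U$. Then
$$\omega(p_i,a,b)=\langle t_ia,b\rangle\qquad(a,b\in U).\tag{2.3}$$
Indeed, both sides are alternating in $a,b$. By (2.1), both equal $1$ on the pairs $(t_0,t_i)$ and $(t_j,t_k)$, and $0$ on the other four pairs of basis vectors. Since $\omega$ restricts to zero on $U$, (2.3) remains true when elements of $U$ are added to the $p_i$.

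We use this freedom to remove the terms $\omega(p_j,p_k,b)$ with $b\in U$. Define $h_i\in U$ by $\omega(p_j,p_k,b)=\langle t_ih_i,b\rangle$ for all $b\in U$. For $a_1,a_2,a_3\in U$, formula (2.3) gives
$$\begin{aligned}\omega(p_j+t_ja_j,\;p_k+t_ka_k,\;b)&=\langle t_ih_i+t_jt_ka_k-t_kt_ja_j,\;b\rangle\\&=\langle t_i(h_i+a_j+a_k),\;b\rangle.\end{aligned}$$
The three equations $a_j+a_k=-h_i$ are solved by $a_i=\frac12(h_i-h_j-h_k)$. After replacing each $p_i$ with $p_i+t_ia_i$, we therefore have
$$\omega(p_j,p_k,b)=0\qquad(b\in U).\tag{2.4}$$

Only the value $c=\omega(p_1,p_2,p_3)$ remains to be determined. For $\tau\in\mathbb R$, consider the independent vectors $x=p_1+\tau t_1$ and $y=p_2-\tau t_2$. By (2.3) and (2.4),
$$\omega(x,y,b)=-\tau\langle t_1t_2+t_2t_1,b\rangle=0\quad(b\in U),\qquad \omega(x,y,p_i)=(c-\tau^2)\,\delta_{i3}.$$
Nonsingularity forces $c\ne\tau^2$ for every real $\tau$, so $c<0$.

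Put $\rho=(-c)^{1/6}$. Multiply $t_0,\dots,t_3$ by $\rho$ and $p_1,p_2,p_3$ by $\rho^{-2}$. This turns $c$ into $-1$ and leaves the other values of $\omega$ on the basis unchanged, which gives the required basis. The last assertion follows by mapping such a basis for one form to such a basis for the other. $\square$

The classification now follows.

**Theorem 2.7.** *Up to isomorphism, the real noncommutative Jordan division algebras of dimension 8 are exactly the vector isotopes of $\mathbb O$. Each is isomorphic to $\mathbb O(s)$ for some symmetric positive definite operator $s$ on $W$. For two such operators $s,s'$, we have $\mathbb O(s')\simeq\mathbb O(s)$ if and only if $s'=f^{-1}sf$ for some $f\in G_2$.*

**Proof.** Every vector isotope is such an algebra, by Proposition 2.2.

Conversely, let $A$ be such an algebra. By Proposition 1.4, $A\simeq A(V,\omega)$ with $\dim V=7$ and $\omega$ nonsingular. Identify $V$ isometrically with $W$. Proposition 2.6, applied to $\omega$ and $\omega_0$, gives $\varphi\in GL(W)$ with $\omega=\omega_0^\varphi$. Hence $A\simeq\mathbb O(\varphi)$.

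Write $\varphi=sr$ with $s$ symmetric positive definite and $r$ an isometry. By Proposition 2.2, $r$ is an isomorphism $\mathbb O(\varphi)\to\mathbb O(s)$. The isomorphism criterion follows from Proposition 2.4. $\square$

**Corollary 2.8.** *For $s$ symmetric and positive definite, $\operatorname{Aut}(\mathbb O(s))=\{f\in G_2: fs=sf\}$.*

**Proof.** Take $s'=s$ in Proposition 2.4. $\square$

## Summary

We give an elementary proof of the classification of 8-dimensional real noncommutative Jordan division algebras, due to Cuenca Mira, De Los Santos Villodres, Kaidi and Rochdi. Such an algebra is encoded by a nonsingular 3-form on a 7-dimensional Euclidean space. We bring this form to a fixed normal form by elimination, starting from a 4-dimensional subspace on which it vanishes. An adjugate identity and polar decomposition solve the isomorphism problem.

**Keywords.** Division algebra, noncommutative Jordan algebra, octonions, vector isotopy, alternating trilinear form, $G_2$.
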